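\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\IN}{\mathbb N}
\newcommand{\hh}{\mathfrak h}
\newcommand{\cc}{\mathfrak c}
\newcommand{\PP}{\mathcal P}
\newcommand{\sm}{\setminus}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\begin{document}

\title[The Mazur and Gelfand--Phillips properties]{The Mazur property does not imply the Gelfand--Phillips property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every separable Banach space has both the Mazur property and the Gelfand--Phillips property. Borodulin-Nadzieja and Plebanek considered the question whether the first property implies the second, and proposed a counterexample depending on an extra set-theoretic hypothesis. We answer the question negatively in ZFC. We construct a compactification $K$ of $\IN$ such that $C(K)$ has the Mazur property, while the characteristic functions of the isolated points form a limited set. The proof uses the finitely supported Josefson--Nissenzweig sequences of Banakh, K\k{a}kol and \'Sliwa: every infinite subset of $\IN$ carries the positive part of such a sequence, but no weak$^*$ null sequence of measures keeps large atoms in $\IN$. We also give a criterion for the Mazur property of $C(L)$, where $L$ is an adequate compact space.
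\end{abstract}

\maketitle

\section{Introduction and the main problem}

A real Banach space $E$ has the \emph{Mazur property} if every weak$^*$ sequentially continuous functional $\varphi\in E^{**}$ belongs to $E$. A bounded set $A\subset E$ is \emph{limited} if every weak$^*$ null sequence in $E^*$ tends to zero uniformly on $A$. The space $E$ has the \emph{Gelfand--Phillips property} if all its limited sets are relatively norm compact; see \cite{BD}, \cite{Dr}, \cite{Sch}.

Both properties say that $E^*$ has many weak$^*$ null sequences. Separable spaces have both of them, and $\ell_\infty$ has neither. The space $C([0,\omega_1])$ has the Gelfand--Phillips property, but it fails the Mazur property because of the functional $\mu\mapsto\mu(\{\omega_1\})$. The opposite implication is the subject of \cite{BNP}.

\begin{problem}\label{p1}
Does every Banach space with the Mazur property have the Gelfand--Phillips property? Is this true at least for the spaces $C(K)$, where $K$ is a compactification of $\IN$?
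\end{problem}

Borodulin-Nadzieja and Plebanek \cite{BNP} showed that the conjunction of the two properties can be expressed through weak$^*$ continuity of seminorms on the dual ball. They also described a construction of a counterexample of the form $C(K)$. It is conditional, as it relies on a set-theoretic hypothesis about generalized densities on $\IN$; related cardinal invariants are studied in \cite{BNF}. To our knowledge, no counterexample in ZFC has been given.

We solve Problem~\ref{p1} in ZFC by a method coming from $C_p$-theory. Banakh, K\k{a}kol and \'Sliwa \cite{BKS} proved that $C_p(K)$ has a complemented copy of $c_0$ (with the pointwise topology) exactly when $K$ carries a normalized weak$^*$ null sequence of finitely supported measures; see \cite{KSZ} for further developments. We use two ideas from their paper. The first is the thinning argument of \cite[Lemma 1]{BKS}, which makes a weak$^*$ null sequence almost diagonal with respect to disjoint open sets. The second is the example, due to Plebanek and presented in \cite[Section 4]{BKS}, in which the Ces\`aro means of a sequence of isolated points converge although none of its subsequences does.

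We reproduce the latter phenomenon inside every infinite set of isolated points, using a base tree of Balcar, Pelant and Simon \cite{BPS}. The idea of combining such a tree with densities is taken from \cite{BNP}, and related compactifications of $\IN$ go back to Haydon \cite{Ha} and Schlumprecht \cite{Sch}. The difficulty lies in the branches of uncountable cofinality, which behave like the point $\omega_1$ above. We do not try to reach these branches by sequences of measures on $\IN$. Instead we enlarge the remainder to the space of \emph{all} chains of the tree, and we modify the generating sets so that the isolated points remain dense.

\section{The main results}

Compact spaces are assumed to be Hausdorff. We identify $C(K)^*$ with the space $M(K)$ of signed Radon measures on $K$, and write $\delta_x$ for the Dirac measure at $x$. The power set $\PP(T)$ of a set $T$ is identified with the cube $\{0,1\}^T$.

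\begin{definition}[\cite{BKS}]
A sequence $(\mu_k)$ of finitely supported measures on a compact space $K$ is a \emph{JN-sequence} if $\|\mu_k\|=1$ for all $k$ and $\mu_k(f)\to_k0$ for all $f\in C(K)$.
\end{definition}

The following theorem gives a negative answer to both parts of Problem~\ref{p1}.

\begin{theorem}\label{t1}
There is a zero-dimensional compactification $K$ of a countably infinite discrete space $D$ with the following properties:
\begin{enumerate}
\item for every infinite $B\subset D$ there is a JN-sequence $(\mu_k)$ on $K$ such that the restriction of each $\mu_k$ to $D$ is a nonnegative measure of mass $\frac12$ concentrated on $B$;
\item $\sup_{d\in D}|\mu_k(\{d\})|\to_k0$ for every weak$^*$ null sequence $(\mu_k)$ in $M(K)$;
\item $C(K\sm D)$ has the Mazur and the Gelfand--Phillips properties;
\item $C(K)$ has the Mazur property and fails the Gelfand--Phillips property.
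\end{enumerate}
\end{theorem}

\begin{corollary}\label{c1}
There is a closed subalgebra $E$ of $\ell_\infty$, containing $c_0$, such that
\begin{enumerate}
\item $E$ has the Mazur property, and the unit vector basis $(e_n)$ of $c_0$ is limited in $E$;
\item $c_0$ and $E/c_0$ have both the Mazur and the Gelfand--Phillips properties;
\item no subsequence of $(e_n)$ spans a complemented subspace of $E$;
\item the seminorm $q(\mu)=\sup_n|\mu(e_n)|$ on $E^*$ is weak$^*$ sequentially continuous, but it is not weak$^*$ continuous on the unit ball.
\end{enumerate}
\end{corollary}

To see this, identify $D$ with $\IN$ and let $E=\{f{\restriction}D:f\in C(K)\}$, so that $E/c_0=C(K\sm D)$. Claims (1) and (2) restate parts of Theorem~\ref{t1}. A projection onto the closed span of a subsequence $(e_{n_k})$ would give a weak$^*$ null sequence with $\mu_k(e_{n_k})=1$, which proves (3). In (4), sequential continuity follows from Theorem~\ref{t1}(2). On the other hand, $q(\delta_d)=1$ for $d\in D$, while $q(\delta_x)=0$ for $x\in K\sm D$.

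The remainder $K\sm D$ belongs to the following class. A nonempty closed set $L\subset\PP(T)$ is an \emph{adequate compact space} if every subset of a member of $L$ belongs to $L$. For $t\in T$ we put
$$L_t=\{c\in L:t\in c\}.$$
A set $Z$ is \emph{measure-free} if there is no countably additive probability measure on $\PP(Z)$ vanishing on singletons. Equivalently, every finite nonnegative countably additive measure on $\PP(Z)$ is concentrated on a countable set. This property depends only on $|Z|$ and passes to smaller cardinals.

The next theorem is proved in Section~\ref{s:adequate}, independently of the other sections.

\begin{theorem}\label{t2}
Let $L\subset\PP(T)$ be an adequate compact space. If for every $\mu\in M(L)$ the set
$$Z(\mu)=\{t\in T:|\mu|(L_t)>0\}$$
is measure-free, then $C(L)$ has the Mazur property.
\end{theorem}

In particular, $C(\{0,1\}^\kappa)$ has the Mazur property whenever $\kappa$ is measure-free. The Mazur property of the spaces $C(\{0,1\}^\kappa)$ was studied by Plebanek \cite{Pl}, and its connection with measure-free cardinals is known from Edgar's result on $\ell_1(\kappa)$ in \cite{Ed}. Our tree has at least $\cc$ nodes, and ZFC is not known to prove that $\cc$ is measure-free. This is why Theorem~\ref{t2} is stated in terms of the sets $Z(\mu)$.

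\section{A tree of sets of density zero}

We write $A\subset^*B$ if $A\sm B$ is finite. A family of infinite subsets of $\IN$ is \emph{dense} if every infinite set contains one of its members. It is \emph{open} if, together with $B$, it contains all infinite sets $A\subset^*B$. The \emph{distributivity number} $\hh$ is the least number of dense open families whose intersection is not dense. It is known that $\omega_1\le\hh\le\cc$. We need the base matrix theorem of \cite{BPS}; see also \cite[Section 6]{Bl}.
\medskip

\noindent\textbf{Fact.} \emph{There are maximal almost disjoint families $\mathcal A_\alpha$, $\alpha<\hh$, of infinite subsets of $\IN$ such that:}
\begin{enumerate}
\item[(a)] \emph{if $\alpha<\beta$, then each member of $\mathcal A_\beta$ is almost contained in a member of $\mathcal A_\alpha$;}
\item[(b)] \emph{every infinite subset of $\IN$ almost contains a member of some $\mathcal A_\alpha$.}
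\end{enumerate}
\medskip

Let $T_0=\{(\alpha,A):\alpha<\hh,\ A\in\mathcal A_\alpha\}$. For $t=(\alpha,A)\in T_0$ write $\ell(t)=\alpha$ and $A_t=A$, and call $\ell(t)$ the \emph{level} of $t$. Put $s<t$ if $\ell(s)<\ell(t)$ and $A_t\subset^*A_s$. By (a), we have
\medskip

(T1) $s$ and $t$ are comparable if and only if $A_s\cap A_t$ is infinite.
\medskip

\noindent In particular, the predecessors of any node form a chain, and distinct nodes of the same level are incomparable.

Let $A=\{a_1<a_2<\dots\}$ be an infinite subset of $\IN$. We say that $B\subset\IN$ has \emph{density zero in $A$} if
$$\tfrac1k\,|B\cap\{a_1,\dots,a_k\}|\to_k0.$$
Finite modifications of $A$ or $B$ do not affect this relation.

\begin{lemma}\label{l:tree}
There is a set $T\subset T_0$ such that
\begin{enumerate}
\item[(T2)] if $s,t\in T$ and $s\not\le t$, then $A_s$ has density zero in $A_t$;
\item[(T3)] for every infinite $B\subset\IN$ there is $t\in T$ with $A_t\subset^*B$.
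\end{enumerate}
\end{lemma}

\begin{proof}
Define $T$ by recursion on levels: a node $t\in T_0$ is put into $T$ if and only if $A_t$ has density zero in $A_r$ for every $r\in T$ with $r<t$. Then (T2) holds for $s>t$ by definition, and for incomparable $s,t$ by (T1).

To prove (T3), choose $s\in T_0$ with $A_s\subset^*B$. It is enough to find $t\in T$ with $t\ge s$. Suppose that there is none. The set $R=\{r\in T:r<s\}$ has fewer than $\hh$ elements. For each $r\in R$ the infinite sets of density zero in $A_r$ form a dense open family. Hence some infinite $B'\subset A_s$ has density zero in all the sets $A_r$, $r\in R$. Shrinking $B'$, we may assume that $A_s\sm B'$ is infinite.

Take $t\in T_0$ with $A_t\subset^*B'$. By (T1), $t$ is comparable with $s$. Since $A_s\not\subset^*A_t$, we get $t>s$. Every predecessor of $t$ is comparable with $s$, so by our assumption all predecessors of $t$ in $T$ belong to $R$. Thus $t\in T$, a contradiction.
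\end{proof}

The next lemma is a consequence of known results on real-valued measurable cardinals, see \cite{Fr}. We include a direct proof.

\begin{lemma}\label{l:h}
The cardinal $\hh$ is measure-free.
\end{lemma}

\begin{proof}
Otherwise let $\kappa\le\hh$ be the least cardinal for which there is a countably additive probability measure $\nu$ on $\PP(\kappa)$ vanishing on singletons. By minimality, $\nu(\beta)=0$ for every $\beta<\kappa$.

The measure $\nu$ is atomless. Indeed, $\kappa\le\cc$, so countably many sets separate the points of $\kappa$, and therefore any atom would contain a point of positive measure. Consequently there are $\nu$-independent sets $U_n\subset\kappa$, $n\in\IN$, of measure $\frac12$. The map
$$\alpha\mapsto x_\alpha=\{n\in\IN:\alpha\in U_n\}$$
sends $\nu$ to the usual product measure $\lambda$ on the Borel sets of $\PP(\IN)$.

Say that $x$ \emph{splits} $A$ if both $A\cap x$ and $A\sm x$ are infinite. The infinite sets not split by a given $x$ form a dense open family. So for each $\beta<\kappa$ there is an infinite set $H_\beta\subset\IN$ split by no $x_\alpha$ with $\alpha<\beta$. Let
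$$W=\{(x,\beta)\in\PP(\IN)\times\kappa:x\mbox{ does not split }H_\beta\}.$$
This set is measurable in the product $\sigma$-algebra, being the preimage of a Borel set under the map $(x,\beta)\mapsto(x,H_\beta)$. For each fixed $\beta$ its section is $\lambda$-null. By the Fubini theorem, the Borel set
$$\big\{x:\nu(\{\beta:(x,\beta)\in W\})=0\big\}$$
has $\lambda$-measure one, so it contains some $x_\alpha$. But $(x_\alpha,\beta)\in W$ for all $\beta>\alpha$, and these $\beta$ form a set of $\nu$-measure one. This is a contradiction.
\end{proof}

From now on $T$ is the set given by Lemma~\ref{l:tree}, and
$$L=\{c\subset T:\mbox{ any two elements of $c$ are comparable}\}.$$
This is an adequate compact space, and $L_s\cap L_t=\emptyset$ for incomparable $s,t$.

\begin{lemma}\label{l:L}
The space $C(L)$ has the Mazur and the Gelfand--Phillips properties.
\end{lemma}

\begin{proof}
Let $\mu\in M(L)$. The sets $L_t$ with $t$ on a fixed level are pairwise disjoint, so $Z(\mu)$ has countably many elements on each level. Hence $|Z(\mu)|\le\hh$, and the Mazur property follows from Lemma~\ref{l:h} and Theorem~\ref{t2}.

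By a theorem of Drewnowski \cite{Dr}, $C(L)$ has the Gelfand--Phillips property provided that $L$ has a dense subset in which every sequence has a subsequence convergent in $L$. The finite chains form such a subset, since a sequence of finite chains lies in the metrizable compact space $L\cap\PP(C)$ for some countable $C\subset T$.
\end{proof}

\section{Proof of Theorem~\ref{t1}}

We first define the space $K$. For $n\in\IN$ put
$$I_n=\{0,1\}^n\times\{1,\dots,n^2\},\qquad D_n=\{F\subset I_n:1\le|F|\le n\}.$$
The sets $D_n$ are finite and pairwise disjoint. Let $D=\bigcup_{n\in\IN}D_n$.

A \emph{label} is a pair $(j,d)$ of functions on $\IN$ with $j(n)\in\{1,\dots,n^2\}$ and $d(n)\in D_n$ for all $n$. We assign a label $(j_t,d_t)$ to each $t\in T$ in such a way that
\medskip

(T4) for every infinite $B\subset\IN$ and every label $(j,d)$ there is $t\in T$ with $A_t\subset^*B$ and $(j_t,d_t)=(j,d)$.
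\medskip

\noindent This is done by recursion of length $\cc$. There are $\cc$ pairs consisting of an infinite set and a label. Each infinite $B$ has $\cc$ pairwise almost disjoint infinite subsets, so by (T3) there are at least $\cc$ nodes $t$ with $A_t\subset^*B$. Thus at every step we can use a node which has no label yet. The nodes left at the end are labelled arbitrarily.

Fix pairwise distinct sequences $r_\alpha\in\{0,1\}^\IN$, $\alpha<\hh$. For $t\in T$ and $n\in\IN$ let
$$i_t(n)=\big(r_{\ell(t)}{\restriction}n,\ j_t(n)\big)\in I_n,$$
where $r{\restriction}n$ denotes the first $n$ terms of $r$, and define
$$B_t=\bigcup_{n\in A_t}\big(\{d_t(n)\}\cup\{F\in D_n:i_t(n)\in F\}\big)\subset D.$$
The points $d_t(n)$ will detect large atoms. The remaining points of $B_t$ serve to make $D$ dense in $K$. By (T1), the set $B_s\cap B_t$ is finite for incomparable $s,t$.

We regard $D$ and $L$ as disjoint subsets of the cube $\PP(D)\times\PP(T)$, by identifying
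$$F\in D\ \mbox{ with }\ \big(\{F\},\{t\in T:F\in B_t\}\big),\qquad c\in L\ \mbox{ with }\ (\emptyset,c).$$
Let $K=D\cup L$. Each point of $D$ is isolated in $K$, and for each $t\in T$ the set
$$V_t=B_t\cup L_t$$
is clopen in $K$, being defined by the coordinate $t$.

\begin{lemma}\label{l:K}
The space $K$ is a zero-dimensional compactification of $D$ with remainder $L$.
\end{lemma}

\begin{proof}
(I) We check that $K$ is closed in the cube. Let $(a,c)$ lie in its closure. Then $|a|\le1$. If $a=\{F\}$, then $(a,c)$ has a neighbourhood meeting $K$ only at $F$, so $(a,c)$ is the point $F$. Suppose that $a=\emptyset$ and that $c$ contains incomparable nodes $s,t$. Since $B_s\cap B_t$ is finite, the set
$$\{(a',c'):s,t\in c',\ a'\cap B_s\cap B_t=\emptyset\}$$
is a neighbourhood of $(a,c)$. It misses $K$, which is impossible. So $c\in L$.
\medskip

(II) We check that $D$ is dense. Fix $c\in L$ and a finite set $G\subset T$. It is enough to find, for arbitrarily large $n$, a point $F\in D_n$ such that
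$$F\in B_s\iff s\in c\qquad\mbox{for all }s\in G.$$
Take $n$ so large that $n>|G|$, $|I_n|>2|G|$, and the sequences $r_\alpha{\restriction}n$ are distinct for distinct levels $\alpha$ of elements of $G$. If $c\cap G$ is nonempty, let $t$ be its largest element, and require in addition that $n\in A_s$ for all $s\in c\cap G$, and $n\notin A_s$ for all $s\in G$ incomparable with $t$. All sufficiently large $n\in A_t$ meet these requirements.

Put $F_0=\{i_s(n):s\in c\cap G\}$. If $s\in G\sm c$ and $n\in A_s$, then $s$ is comparable with every element of $c\cap G$. Hence its level differs from their levels, and $i_s(n)\notin F_0$.

The sets $F_0\cup\{i\}$, where $i\in I_n\sm\{i_s(n):s\in G\}$, are distinct elements of $D_n$, and there are more than $|G|$ of them. Let $F$ be one of them which differs from all $d_s(n)$, $s\in G$. Then for $s\in G$ we have $F\in B_s$ exactly when $n\in A_s$ and $i_s(n)\in F_0$, that is, exactly when $s\in c$.
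\end{proof}

\begin{lemma}\label{l:JN}
For every infinite $B\subset D$ there is a JN-sequence $(\mu_k)$ on $K$ such that each $\mu_k{\restriction}D$ is nonnegative, has mass $\frac12$ and is concentrated on $B$.
\end{lemma}

\begin{proof}
The set $A=\{n\in\IN:B\cap D_n\ne\emptyset\}$ is infinite. Choose $t\in T$ with $A_t\subset^*A$, and write $A_t\cap A=\{n_1<n_2<\dots\}$. For each $m\in\IN$ pick $b_m\in B\cap D_{n_m}$ and put
$$c_m=\{s\in T:s\le t,\ b_m\in B_s\}.$$
This set is a chain, so $c_m\in L$. Let
$$\mu_k=\frac1{2k}\sum_{m=1}^k(\delta_{b_m}-\delta_{c_m}).$$
Then $\|\mu_k\|=1$ and $\mu_k{\restriction}D$ has the required form.

By the Stone--Weierstrass theorem it suffices to prove that $\mu_k(f)\to_k0$ when $f\in C(K)$ depends on finitely many coordinates of the cube. We compare the points $b_m$ and $c_m$ at one coordinate. At a coordinate from $D$ they differ for at most one $m$. At a coordinate $s\le t$ they agree, by the definition of $c_m$. At a coordinate $s\not\le t$ they can differ only if $n_m\in A_s$, and by (T2) such indices $m$ form a set of density zero in $\IN$. Therefore $f(b_m)=f(c_m)$ for all $m$ outside a set of density zero, and $\mu_k(f)\to_k0$.
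\end{proof}

The first step of the next proof is a simple form of the thinning argument from \cite[Lemma 1]{BKS}.

\begin{lemma}\label{l:lim}
If $(\mu_k)$ is a weak$^*$ null sequence in $M(K)$, then
$$\sup_{F\in D}|\mu_k(\{F\})|\to_k0.$$
\end{lemma}

\begin{proof}
The sequence is bounded, so we may assume that $\|\mu_k\|\le1$. Suppose that the conclusion fails. Passing to a subsequence, we get $\e>0$ and points $F_k\in D$ with $|\mu_k(\{F_k\})|>\e$ for all $k$.
\medskip

(I) Each $D_n$ is a finite set of isolated points, so $|\mu_k|(D_n)\to_k0$. Hence we may assume that $F_k\in D_{n_k}$, where $n_1<n_2<\cdots$. For a fixed $l$ we have $|\mu_k|(D_{n_l})\to_k0$, and for a fixed $k$ the series $\sum_l|\mu_k|(D_{n_l})$ converges. Choosing the terms of a further subsequence one at a time, we can therefore arrange that
\medskip

(A1) $\sum_{l\ne k}|\mu_k|(D_{n_l})<\e/2$ for every $k$.
\medskip

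(II) For $n\in\IN$ and $1\le p\le n^2$ let
$$U_{n,p}=\{F\in D_n:F\cap(\{0,1\}^n\times\{p\})\ne\emptyset\}.$$
Each $F\in D_n$ has at most $n$ elements, so it belongs to at most $n$ of these $n^2$ sets. Thus $\sum_p|\mu_k|(U_{n_k,p})\le n_k$, and there is $p_k\le n_k^2$ with
\medskip

(A2) $|\mu_k|(U_{n_k,p_k})\le1/n_k$.
\medskip

\noindent Fix a label $(j,d)$ such that $j(n_k)=p_k$ and $d(n_k)=F_k$ for all $k$.
\medskip

(III) Take uncountably many pairwise almost disjoint infinite subsets of $N=\{n_k:k\in\IN\}$, and apply (T4) to each of them with the label $(j,d)$. By (T1), the resulting nodes $t$ are pairwise incomparable, so the corresponding sets $L_t$ are pairwise disjoint. Only countably many of these sets have positive measure for some $|\mu_k|$. Hence there is $t\in T$ such that $A_t\subset^*N$, $(j_t,d_t)=(j,d)$ and
\medskip

(A3) $|\mu_k|(L_t)=0$ for every $k$.
\medskip

(IV) The set $V=V_t\sm\bigcup_{n\in A_t\sm N}D_n$ is clopen, because only finitely many isolated points were removed from $V_t$. It is contained in $L_t\cup\bigcup_lD_{n_l}$. If $n_k\in A_t$, then
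$$\{F_k\}\subset V\cap D_{n_k}\subset\{F_k\}\cup U_{n_k,p_k}.$$
So (A1)--(A3) give
$$|\mu_k(V)|\ge\e-\frac1{n_k}-\frac\e2$$
for infinitely many $k$. This contradicts $\mu_k(V)\to_k0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
By Lemma~\ref{l:K}, $K$ is a zero-dimensional compactification of $D$ and $K\sm D=L$. Statements (1), (2) and (3) are Lemmas~\ref{l:JN}, \ref{l:lim} and \ref{l:L}, respectively. By (2), the characteristic functions of the points of $D$ form a limited set in $C(K)$. They are at mutual distance one, so $C(K)$ fails the Gelfand--Phillips property.

It remains to prove the Mazur property. Let $\varphi\in C(K)^{**}$ be weak$^*$ sequentially continuous. Every weak$^*$ null sequence in $M(L)$ is weak$^*$ null in $M(K)$. Hence, by (3), the restriction of $\varphi$ to $M(L)$ is given by a function from $C(L)$. Extending this function continuously over $K$ and subtracting it from $\varphi$, we may assume that $\varphi$ vanishes on $M(L)$.

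Put $y(F)=\varphi(\delta_F)$ for $F\in D$. We claim that $y\in c_0(D)$. If not, then, after replacing $\varphi$ by $-\varphi$ if necessary, we find $\e>0$ and an infinite set $B\subset D$ on which $y\ge\e$. The JN-sequence provided by (1) satisfies
$$\varphi(\mu_k)=\varphi(\mu_k{\restriction}D)\ge\e/2\qquad\mbox{for all }k,$$
contrary to the sequential continuity of $\varphi$.

Thus $y$, extended by zero on $L$, belongs to $C(K)$. The functionals $\varphi$ and $y$ agree on $M(L)$ and on the measures $\delta_F$, $F\in D$. These span a norm dense subspace of $M(K)=\ell_1(D)\oplus M(L)$, so $\varphi=y$.
\end{proof}

\section{Proof of Theorem~\ref{t2}}\label{s:adequate}

In this section $T$ is an arbitrary set and $L\subset\PP(T)$ is an adequate compact space satisfying the hypothesis of Theorem~\ref{t2}. For $X\subset T$ consider the continuous map
$$p_X:L\to L,\qquad p_X:c\mapsto c\cap X,$$
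and let $P_X\mu$ be the image of a measure $\mu\in M(L)$ under $p_X$. Functions depending on finitely many coordinates are dense in $C(L)$. This gives the following observation.
\medskip

(P) If $X_n\to X$ in $\PP(T)$, then $\|f\circ p_{X_n}-f\circ p_X\|_\infty\to_n0$ for every $f\in C(L)$. Consequently, $P_{X_n}\mu\to_nP_X\mu$ in the weak$^*$ topology for every $\mu\in M(L)$.
\medskip

Let $\varphi\in C(L)^{**}$ be weak$^*$ sequentially continuous, and put $g(c)=\varphi(\delta_c)$ for $c\in L$. We shall show that $\varphi\in C(L)$.
\medskip

(I) Let $C\subset T$ be countable. The compact space $p_C(L)$ is metrizable, so $C(p_C(L))$ is separable and has the Mazur property. Applying this to the restriction of $\varphi$ to $M(p_C(L))$, we see that the function $g_C=g\circ p_C$ is continuous and
$$\varphi(P_C\mu)=\mu(g_C)\qquad\mbox{for all }\mu\in M(L).$$

If countable sets $C_n$ increase to $C$, then $g_{C_n}=g_C\circ p_{C_n}$ converges uniformly to $g_C$, by (P). It follows that for each $m\in\IN$ there is a countable set $S_m$ with $\|g_C-g_{S_m}\|_\infty\le1/m$ for all countable $C\supset S_m$. Indeed, otherwise we could choose an increasing sequence $(C_n)$ of countable sets with $\|g_{C_{n+1}}-g_{C_n}\|_\infty>1/m$ for all $n$.

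Let $S=\bigcup_mS_m$. Then $g_C=g_S$ for every countable $C\supset S$. Put $\psi=\varphi-g_S\in C(L)^{**}$. This functional is weak$^*$ sequentially continuous. For any countable $C\subset T$ and any $\mu\in M(L)$ we have
$$\varphi(P_C\mu)=\varphi(P_{C\cup S}P_C\mu)=(P_C\mu)(g_{C\cup S})=(P_C\mu)(g_S).$$
Therefore
\medskip

(B1) $\psi(P_C\mu)=0$ for all countable $C\subset T$ and all $\mu\in M(L)$.
\medskip

\noindent It suffices to prove that $\psi=0$. Suppose instead that $\psi(\mu)=1$ for some $\mu\in M(L)$.
\medskip

(II) Let $Z=Z(\mu)$. If $f\in C(L)$ depends on finitely many coordinates, then $f\circ p_Z=f$ holds $|\mu|$-almost everywhere. Hence $P_Z\mu=\mu$, and $Z$ is uncountable by (B1). Put
$$\mathcal S=\{X\subset Z:\psi(P_X\mu)\le\tfrac12\},$$
and let $H\subset\ell_\infty(Z)$ be the convex hull of the characteristic functions of the members of $\mathcal S$. Note that $\emptyset\in\mathcal S$. We claim that there is $\e>0$ such that
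\medskip

(B2) $\inf_{t\in Z}u(t)\le1-\e$ for every $u\in H$.
\medskip

Otherwise for each $n$ there is a finite convex combination $\sum_ia_{n,i}\chi_{X_{n,i}}$, with $X_{n,i}\in\mathcal S$, which exceeds $1-1/n$ at every point of $Z$. Put
$$\mu_n=\sum_ia_{n,i}P_{X_{n,i}}\mu.$$
Then $\|\mu_n\|\le\|\mu\|$ and $\psi(\mu_n)\le\frac12$. Let $f\in C(L)$ depend only on a finite set $G$ of coordinates. If $G\cap Z\subset X_{n,i}$, then $f\circ p_{X_{n,i}}=f\circ p_Z$. The other indices $i$ have total weight at most $|G|/n$. So
$$|\mu_n(f)-\mu(f)|\le2\|f\|_\infty\|\mu\|\,\frac{|G|}n.$$
Thus $\mu_n\to_n\mu$ in the weak$^*$ topology, and $\psi(\mu_n)\to_n1$. This contradiction proves (B2).
\medskip

(III) We now use a separation argument of the kind introduced by Kelley \cite{Ke}. By (B2), the set $H$ is disjoint from the open convex set
$$U=\{u\in\ell_\infty(Z):\inf u>1-\e\}.$$
By the Hahn--Banach theorem, there is a nonzero $\nu\in\ell_\infty(Z)^*$ such that $\nu(v)\le\nu(u)$ for all $v\in H$ and $u\in U$. The set $U$ is stable under addition of nonnegative functions, so $\nu$ is positive. After normalization, $\nu$ is a finitely additive probability measure on $\PP(Z)$. Since $U$ contains all constants greater than $1-\e$, we obtain
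\medskip

(B3) $\nu(X)\le1-\e$ for every $X\in\mathcal S$.
\medskip

(IV) Consider the outer measure
$$\nu^*(X)=\inf\Big\{\sum_{n=1}^\infty\nu(Y_n):Y_n\subset Z,\ X\subset\bigcup_{n=1}^\infty Y_n\Big\}.$$
As $\nu$ is additive on all of $\PP(Z)$, every subset of $Z$ is Carath\'eodory measurable. So $\nu^*$ is a finite countably additive measure on $\PP(Z)$. The set $Z$ is measure-free, hence $\nu^*(Z\sm C)=0$ for some countable $C\subset Z$. Choose sets $Y_n\subset Z$ covering $Z\sm C$ with $\sum_n\nu(Y_n)<\e$, and put
$$X_n=C\cup\big(Z\sm(Y_1\cup\dots\cup Y_n)\big).$$
Then $\nu(X_n)>1-\e$, so (B3) gives $\psi(P_{X_n}\mu)>\frac12$ for all $n$. But the sets $X_n$ decrease to $C$, and by (P) and (B1),
$$\psi(P_{X_n}\mu)\to_n\psi(P_C\mu)=0.$$
This contradiction shows that $\psi=0$. Hence $\varphi=g_S\in C(L)$, and Theorem~\ref{t2} is proved. \qed

\end{document}
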